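# Tunneling of anyons in the toric code: complete asymptotics of the ground state splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Kitaev's toric code on an $L\times L$ torus, perturbed by a weak uniform magnetic field and by weaker interactions of finite range. The field may point in any direction except along the $y$-axis. We prove that the splitting of the four lowest eigenvalues has a complete asymptotic expansion $e^{-\kappa_* L}(I_0+I_1L^{-1}+\dots)$ with $I_0>0$. Both $\kappa_*$ and $I_0$ are given explicitly by the anyon dispersion relations, which we construct. This establishes, for these Hamiltonians, the anyon tunneling law predicted by Kitaev in 1997. The proof combines a cluster expansion with complex weights and two renewal decompositions, one in space and one in time.

## 1. Introduction

The purpose of this paper is to compute how a perturbation of fixed strength lifts the topological degeneracy of the toric code as the size of the system tends to infinity.

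We place a qubit on each edge of the lattice $(\mathbb Z/L\mathbb Z)^2$ and consider $H=H_0-V$, where
$$
H_0=\sum_v\frac{1-A_v}2+\sum_p\frac{1-B_p}2,\qquad V=\sum_e(h_xX_e+h_yY_e+h_zZ_e)+\sum_PJ_PP. \tag{1.1}
$$
Here $A_v=\prod_{e\ni v}X_e$ and $B_p=\prod_{e\in\partial p}Z_e$, and $P$ runs over nontrivial products of Pauli matrices on distinct edges. We denote the eigenvalues of $H$ by $E_0\le E_1\le\dots$.

A *site* is a vertex or a plaquette. An excited vertex is an $e$-anyon and an excited plaquette is an $m$-anyon. The kernel of $H_0$ has dimension four and carries two pairs of Pauli matrices. The operators $Z_1,Z_2$ are products of $Z_e$ along a horizontal and a vertical cycle, and $X_i$ is the product of $X_e$ along the dual cycle crossing that of $Z_i$.

Kitaev [12, Section 2] argued that virtual anyons tunnel around the torus and produce an effective Hamiltonian which is a linear combination of $Z_1,Z_2,X_1,X_2$. He predicted coefficients of order $e^{-\kappa L}$, where $\kappa$ is the imaginary wave vector of the tunneling anyon. The same mechanism had been proposed for quantum Hall fluids in [20].

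The rigorous theory gives upper bounds. Stability of the gap and smallness of $E_3-E_0$ were proved in [13, 3, 2] and extended to general classes of codes in [6, 21]. The bound $E_3-E_0\le Ce^{-cL}$ was recently obtained for an explicit range of fields in [8]. To our knowledge, neither the exact rate nor the prefactor has been determined at any fixed nonzero field. Perturbation theory at order $L$, as in [10], does not determine them, since the higher orders change both.

The anyon dispersion has been computed as a formal series in [18, 7]. It was constructed in [1] for special perturbations which preserve the number of anyons. A magnetic field does not preserve this number.

We fix $K\ge1$ and $R\in\mathbb N$ and assume the following.

**Hypothesis 1.1.**

1. $h_x,h_z\ge0$, $\varepsilon:=\max(h_x,h_z)>0$, and $|h_y|\le K\varepsilon$.
2. The coefficients $J_P$ are real, independent of $L$, and invariant under the symmetries of the square lattice. They satisfy $|J_P|\le\varepsilon^{8R^2}$, and they vanish unless the midpoints of the edges of $P$ lie in a square of side $R$.

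The signs of $h_x,h_z$ are no restriction, since they can be changed by conjugation with $\prod_eZ_e$ and $\prod_eX_e$. The case $J=0$ is the toric code in a magnetic field.

We next define the propagator of one $e$-anyon in the plane. Let $H^{(r)}$ be obtained from $H$ by keeping only the terms of $V$ supported in $[-r,r]^2$, on a torus much larger than $r$. Let $\Phi$ be a ground state of $H_0$, and let $\psi_x$ be obtained by applying to $\Phi$ the product of $Z_e$ along a planar path from $(-r-2,0)$ to $x$. We set
$$
G(x,t)=\lim_{r\to\infty}e^{t}\,\frac{\langle\psi_x,e^{-tH^{(r)}}\psi_0\rangle}{\langle\Phi,e^{-tH^{(r)}}\Phi\rangle},\qquad \hat G(k,t)=\sum_{x\in\mathbb Z^2}G(x,t)e^{-ik\cdot x}. \tag{1.2}
$$
The factor $e^t$ removes the energy of the immobile anyon at $(-r-2,0)$. We write $\mathbb T=\mathbb R/2\pi\mathbb Z$.

**Theorem 1.2.** *Assume Hypothesis 1.1 with $\varepsilon\le\varepsilon_0(K,R)$.*

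1. *The limit (1.2) exists. There are analytic functions $\omega_e$ and $\varrho=1+O(\varepsilon^2)$ on $\mathbb T^2$, with $\omega_e$ real, such that*
$$
\hat G(k,t)=\varrho(k)e^{-t\omega_e(k)}+O(e^{-5t/4}),\qquad \omega_e(k)=1-2h_z(\cos k_1+\cos k_2)+O(\varepsilon^2).
$$

2. *Let $h_z\ge\varepsilon/2$. Then $\Omega_e(\kappa,k):=\omega_e(i\kappa,k)^2$ continues from small $\kappa$ to a real analytic, real valued function on $[0,\log(1/h_z)]\times\mathbb T$. The function $\Omega_e(\cdot,0)$ has exactly one zero $\kappa_e$ in this interval, and*
$$
e^{-\kappa_e}=2h_z+8h_z^2+O(\varepsilon^3),\quad \partial_\kappa\Omega_e(\kappa_e,0)=-1+O(\varepsilon),\quad \partial_k^2\Omega_e(\kappa_e,0)=4h_z+O(\varepsilon^2).
$$

Passing to the dual lattice and substituting $X\leftrightarrow Z$, $Y\to-Y$ exchanges the two kinds of anyon and preserves Hypothesis 1.1. This duality defines $\omega_m,\Omega_m,\kappa_m$. We put $h_e=h_z$ and $h_m=h_x$, and call $a\in\{e,m\}$ *active* if $h_a\ge\varepsilon/2$.

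Our main result is the following.

**Theorem 1.3.** *Assume Hypothesis 1.1 with $\varepsilon\le\varepsilon_0(K,R)$. There are real numbers $E_*,b_e,b_m$, depending on $L$, and a constant $C=C(K,R)$ such that the following holds as $L\to\infty$.*

1. *Up to an error $O((C\varepsilon)^{2L})$, the numbers $E_0,\dots,E_3$ are the eigenvalues of*
$$
E_*-b_e(Z_1+Z_2)-b_m(X_1+X_2).
$$

2. *If $a$ is not active, then $b_a=O((8\varepsilon/5)^L)$. If $a$ is active, then*
$$
b_a\sim e^{-\kappa_aL}\sum_{p\ge0}C_{a,p}L^{-p},\qquad C_{a,0}=\frac{|\partial_\kappa\Omega_a(\kappa_a,0)|}{2\pi\sqrt{2\,\partial_k^2\Omega_a(\kappa_a,0)}}. \tag{1.3}
$$

3. *Let $\kappa_*$ be the smallest $\kappa_a$ among the active $a$. Then $E_2-E_1=O(e^{-3\kappa_*L/2})$, and both $E_1-E_0$ and $E_3-E_2$ have the asymptotic expansion*
$$
e^{-\kappa_*L}\sum_{p\ge0}I_pL^{-p},\qquad I_0=2\Big(\sum_{a:\,\kappa_a=\kappa_*}C_{a,0}^2\Big)^{1/2}>0. \tag{1.4}
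$$

**Remark 1.4.**

1. The prefactor contains no power of $L$. If only one kind of anyon attains $\kappa_*$, then
$$
I_0=\frac{1+O(\varepsilon)}{\pi\sqrt{8\varepsilon}},\qquad e^{-\kappa_*}=2\varepsilon+8\varepsilon^2+O(\varepsilon^3).
$$
In particular, exponential upper bounds on the splitting are of the optimal form.

2. The number $\kappa_a$ is Kitaev's imaginary wave vector. It plays the role of the Agmon distance in the double well problem [9]. It cannot be read off from a truncated dispersion relation: a parabolic band would give $\kappa_e\approx h_z^{-1/2}$, and the first order band would give $e^{-\kappa_e}\approx h_z$ instead of $2h_z$.

3. Formally inserting $\omega^2=\Delta^2+c^2|k|^2$ into (1.3) gives $b=(\Delta/2\pi)e^{-L\Delta/c}$. This is a finite volume term of the kind studied by Lüscher [14].

4. We do not treat strong fields, or many-body perturbations comparable in size to the field. The direction $h_x=h_z=0$ is excluded because single anyons are then immobile [19].

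The weights in our expansion are complex, because of $h_y$ and the mutual statistics of the anyons. Polymer expansions with linking signs go back to [15] and were recently developed for perturbed stabilizer codes in [22, 23]. Decomposing a long line into irreducible parts is the Ornstein–Zernike method [16, 4, 5]. The closest earlier result of this kind is Kennedy's theorem [11] on the two-point function of the transverse field Ising model, which is dual to (1.1) when $h_x=h_y=0$ and $J=0$. The additional tasks here are to extract eigenvalues from lines which wind around the torus, and to show that the spatial decomposition of these lines and the temporal decomposition of $G$ define the same analytic surface.

Section 2 introduces the expansion and its irreducible parts. Theorems 1.2 and 1.3 are proved in Sections 3 and 4. Appendix A contains the convergence estimates, and Appendix B states the two results that we take from the literature.

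## 2. Preliminary results on the expansion

We work on a large torus or on $\mathbb Z^2$. Constants $C$ depend only on $K$ and $R$, and constants $C_\theta$ also on $\theta$.

Sets of edges are added modulo 2, and $Z(c)=\prod_{e\in c}Z_e$, $X(c)=\prod_{e\in c}X_e$. We denote the lattice boundary and coboundary by $\partial$ and $\delta$. For finite sets $U$ of vertices and $U'$ of plaquettes,
$$
|c\cap\delta U|\equiv|\partial c\cap U|,\qquad |\partial U'\cap c^*|\equiv|U'\cap\delta c^*|\pmod 2. \tag{2.1}
$$

An *event* is a pair $(P,t)$ consisting of a term of $V$ and a time. The field terms are *light* and have size 1. The terms of the second sum in $V$ are *heavy* and have size $8R^2$. Thus an event of size $n$ acts on at most $n$ edges and has coupling at most $(K\varepsilon)^n$ in modulus. We write
$$
P=(-i)^{|c_P\cap c_P^*|}Z(c_P)X(c_P^*)
$$
and say that the event *flips* the sites in $\partial c_P$ and $\delta c_P^*$.

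In the plane we also use *sources*. An initial source at $(v,t)$ is an event of size 0 and coupling 1, with $c_P^*=\emptyset$ and with $c_P$ the horizontal ray from $v$ to the left. For a final source the ray goes to the right. A source flips only $v$.

A *history* $\gamma$ is a finite set of events at distinct times in which every site is flipped an even number of times. A site is *occupied* between its first and second flip, between its third and fourth flip, and so on. These intervals are the *segments* of $\gamma$. We use the following notation:

- $\ell(\gamma)$ is the total length of the segments, and $N(\gamma)$ is the total size of the events.
- The *span* of $\gamma$ is the smallest interval containing the times of its events.
- $c(\gamma)=\sum c_P$ and $c^*(\gamma)=\sum c_P^*$.

The segments join the events into a graph. A connected history is a *polymer* if it has no source, and a *line* if it has one initial and one final source. By parity, each component of a history contains an even number of sources. A polymer is *trivial* if $c(\gamma)=\partial U'$ and $c^*(\gamma)=\delta U$ for finite sets $U',U$. In the plane all polymers are trivial.

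We set
$$
I(\gamma,\gamma')=\sum_{\substack{(P,t)\in\gamma,\ (P',t')\in\gamma'\\ t<t'}}|c_P\cap c^*_{P'}|,\qquad
w(\gamma)=(-1)^{I(\gamma,\gamma)}e^{-\ell(\gamma)}\prod_{(P,t)\in\gamma}(-i)^{|c_P\cap c_P^*|}j_P, \tag{2.2}
$$
where $j_P$ is the coupling. We put $\zeta(\gamma,\gamma')=-1$ if a segment of $\gamma$ overlaps a segment of $\gamma'$ at the same site. Otherwise we put
$$
\zeta(\gamma,\gamma')=(-1)^{I(\gamma,\gamma')+I(\gamma',\gamma)}-1.
$$
A history with components $\gamma_i$ then has weight $\prod_iw(\gamma_i)\prod_{i<j}(1+\zeta(\gamma_i,\gamma_j))$. This product vanishes for families which are not the components of their union.

A polymer $\gamma$ lies, together with its sites, in a square of side $N(\gamma)+2$. On the torus we take the whole torus if $N(\gamma)+2\ge L$. The product of this square with the span is the *box* of $\gamma$. We call $\gamma$ *admissible* for a history $\Gamma$ if every source of $\Gamma$ either occurs outside the span of $\gamma$ or has a ray which avoids the edges of $\gamma$.

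**Lemma 2.1.** *Let $\gamma$ be trivial and admissible for $\Gamma$. If no event or segment of $\Gamma$ meets the box of $\gamma$, then $\zeta(\Gamma,\gamma)=0$.*

*Proof.* No segments overlap. Let $[t_1,t_2]$ be the span of $\gamma$, and choose $U,U'$ inside its square. Events of $\Gamma$ during $[t_1,t_2]$ share no edge with $\gamma$. By (2.1), $I(\Gamma,\gamma)$ is therefore congruent to the number of vertices of $U$ occupied by $\Gamma$ at time $t_1$. Likewise $I(\gamma,\Gamma)$ is congruent to the number of plaquettes of $U'$ occupied at time $t_2$. Both numbers are zero. ∎

A *diagram* $D=(\Gamma;\gamma_1,\dots,\gamma_k)$ consists of a line or polymer $\Gamma$ and of trivial polymers admissible for $\Gamma$, such that the relation $\zeta\ne0$ connects these $k+1$ constituents. Its weight is
$$
W(D)=\frac1{k!}\,\varphi(\Gamma,\gamma_1,\dots,\gamma_k)\,w(\Gamma)\prod_iw(\gamma_i),\qquad \varphi=\sum_{\text{connected graphs}}\ \prod_{\text{edges}}\zeta .
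$$
Integration over histories or diagrams means summation over all discrete data and Lebesgue integration over the times. Null sets are ignored.

We define $N(D)$ and $\ell(D)$ by summing over the constituents, and let $d(D)$ be the length of the span of $D$. By Lemma 2.1 the spans of the constituents cover an interval, so $d(D)\le\ell(D)$.

For a bounded region of space-time, let
$$
\Xi=\sum_{k\ge0}\frac1{k!}\int\prod_iw(\gamma_i)\prod_{i<j}(1+\zeta(\gamma_i,\gamma_j)),
$$
where the integral runs over trivial polymers in the region. Let $\Xi(\Gamma)$ be the same expression with $w(\gamma)$ replaced by $w(\gamma)(1+\zeta(\Gamma,\gamma))$. The following lemma is proved in Appendix A.

**Lemma 2.2.** *Let $0<\theta\le1$ and let $\varepsilon$ be small.*

1. *Integrating over planar diagrams whose line has its initial source at the origin at time 0, we have*
$$
\int_{N(D)=N}|W(D)|\,e^{(1-\theta)\ell(D)}\,dD\le C_\theta(C_\theta\varepsilon)^N. \tag{2.3}
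$$
*The same bound holds if the time of the final source is fixed instead of integrated.*

2. *On the torus, (2.3) holds with an additional factor $L^2$ for diagrams without sources, taken modulo translation in time.*

3. *If all trivial polymers in the region are admissible for the history $\Gamma$, then $|\Xi(\Gamma)/\Xi|\le e^{(1+N(\Gamma)+\ell(\Gamma))/2}$. For connected $\Gamma$, the number $w(\Gamma)\Xi(\Gamma)/\Xi$ is the integral of $W(D)$ over the diagrams with this $\Gamma$ and with $\gamma_i$ in the region. Finally, $\log\Xi$ is the integral of $W(D)/(k+1)$ over diagrams of trivial polymers in the region.*

**Lemma 2.3.** *Suppose that $|c(\Gamma)\cap c^*(\Gamma)|$ is even. Then time reversal conjugates $W(D)$, and on the torus duality preserves $W(D)$.*

By (2.1), the assumption holds for lines, and for polymers with $c(\Gamma)$ a boundary or $c^*(\Gamma)$ a coboundary.

*Proof.* Both operations replace $t<t'$ by $t>t'$ in (2.2). For each constituent, this changes $I(\gamma,\gamma)$ by $\sum_P|c_P\cap c_P^*|$ modulo 2. Under time reversal this conjugates the phases. Under duality it compensates the substitution $Y\to-Y$. The sum $I(\gamma,\gamma')+I(\gamma',\gamma)$ changes by $|c(\gamma)\cap c^*(\gamma')|+|c(\gamma')\cap c^*(\gamma)|$, which is even by (2.1) if one of the two is trivial. ∎

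We now decompose diagrams in space. The *wall* $j$ is the closed strip $j\le x_1\le j+1$. An $X$- or $Y$-event *obstructs* the wall if its edge lies in the strip. A heavy event obstructs it if the convex hull of its edges meets the strip.

A wall is *crossed* by a diagram if the sum of the $c_P$, over the events other than sources, contains an odd number of its horizontal edges. It is a *cut* if no event obstructs it and exactly one $Z$-event lies on its horizontal edges.

**Lemma 2.4.** *Let $c^*(\Gamma)$ be a coboundary. If $D$ crosses $n$ walls, of which $r$ are cuts, then $N(D)\ge2n-r$.*

*Proof.* We distribute the sizes of the events among the walls:

- A light event on a horizontal edge gives 1 to its wall.
- An $X$- or $Y$-event on a vertical edge gives $1/2$ to each adjacent wall.
- A heavy event gives 2 to each wall it obstructs. There are at most $R+3$ of these, and $2(R+3)\le8R^2$.

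Each crossed wall receives at least 1. Suppose that it receives less than 2. Then no heavy event obstructs it, and its horizontal edges carry exactly one event, of type $Z$ or $Y$. A coboundary has an even number of edges in each column, so the two bounding columns carry no $X$- or $Y$-event. The single event is not of type $Y$, since a plaquette would then be flipped exactly once. Hence the wall is a cut. ∎

**Lemma 2.5.** *Let $D$ be a planar diagram with a cut, none of whose rays meets a cut wall. Replace the $Z$-event in each cut by a final source at its left endpoint and an initial source at its right endpoint. Then $D$ splits into diagrams, one in each region bounded by cuts. Its weight is the product of their weights and of one factor $h_z$ per cut. The same holds for a diagram of the torus with at least two cuts, the parts being diagrams on strips.*

*Proof.* A trivial polymer crosses no wall, so the events in the cuts belong to $\Gamma$. No plaquette of a cut is ever occupied. Hence each $\gamma_i$ lies in one region, and $\Gamma$ leaves one component in each region, joining the two sources there.

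Different regions share no site and no edge, and the new rays point out of their regions. Thus $w(\Gamma)$ factorizes, $\zeta$ vanishes between polymers in different regions, and $\zeta(\Gamma,\gamma_i)$ depends only on the part of $\Gamma$ in the region of $\gamma_i$. A graph contributing to $\varphi$ is therefore a union of connected graphs, one for each region, joined at $\Gamma$. So $\varphi$ factorizes, and the factor $1/k!$ is accounted for by distributing the labels. ∎

A *piece of length $n\ge1$* is a planar diagram with these properties:

- Its initial source is at the origin at time 0, and its final source is at a vertex $(n-1,y)$ at a time $\tau\in\mathbb R$.
- All other events lie in $0\le x_1\le n-1$ and do not obstruct the walls $-1$ and $n-1$.
- It has no cut.

Let $a_n(y,\tau)$ be $h_z$ times the integral of $W$ over these pieces. We count the factor $h_z$ as one unit of size. By Lemma 2.4, a piece of length $n$ then has size at least $2n-1$. We set
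$$
\hat a(z,\nu,k)=\sum_{n\ge1}z^n\hat a_n(\nu,k),\qquad \hat a_n(\nu,k)=\sum_y\int a_n(y,\tau)e^{\nu\tau-iky}\,d\tau .
$$

**Proposition 2.6.** *The function $a_n$ is real, even in $y$ and even in $\tau$, and $\|a_n\|_{L^2(\mathbb Z\times\mathbb R)}\le C(C\varepsilon)^{2n-1}$. For $0<\theta<1$ and $\varepsilon\le\varepsilon_0(\theta)$, the function $\hat a$ is holomorphic for $|z|<4/\varepsilon$, $|\operatorname{Re}\nu|<1-\theta$, $|\operatorname{Im}k|<1$. There it satisfies*
$$
\hat a(z,\nu,k)=h_zz\,g(\nu)\big(1+2h_zg(\nu)\cos k\big)+O_\theta(\varepsilon^2),\qquad g(\nu)=\frac2{1-\nu^2}. \tag{2.4}
$$
*The error bound also holds for the sum of the moduli of the terms of its power series in $z$.*

*Proof.* The two lattice reflections give $a_n(y,\tau)=a_n(-y,\tau)=a_n(-y,-\tau)$. Lemma 2.3 gives $a_n(y,-\tau)=\overline{a_n(y,\tau)}$. Lemma 2.2(1) bounds $a_n$ in $L^1$ and in $L^\infty$, hence in $L^2$.

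For a piece of size $N$ we have $|y|\le N$ and $|\tau|\le\ell$. The pieces of length $n$ and size $N\ge 2n-1$ therefore contribute at most $C_\theta(C_\theta\varepsilon)^N(4/\varepsilon)^n$. The sum over $N\ge n+2$ is $O_\theta(\varepsilon^2)$. Three cases remain.

- If $(n,N)=(1,1)$, the piece is a single segment of weight $e^{-|\tau|}$. This gives $h_zzg$.
- If $(n,N)=(1,2)$, there is one $Z$-event on a vertical edge, leading up or down. This gives $2h_z^2zg^2\cos k$.
- If $(n,N)=(2,3)$, the proof of Lemma 2.4 shows that the two events lie on horizontal edges of the inner wall. By parity they are a $Y$-event and an $X$-event on the same edge. If their times are $s$ and $s'$, the weight depends on $s'$ through $\operatorname{sgn}(s'-s)e^{-2|s'-s|}$. Its integral is zero. ∎

## 3. Proof of Theorem 1.2

*Step 1: Expansion of the propagator.* A *slab diagram* has its initial source at the origin at time 0, its final source at some $(x,t)$ with $t>0$, and all other events at times in $(0,t)$.

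We apply Duhamel's expansion to the numerator and denominator of (1.2), choosing the straight path for $\psi_0$. Between events, $H_0$ equals the number of occupied sites. Commuting all $X$-factors to the right produces the sign in (2.2). The denominator is thus $\Xi$, and $e^t$ times the numerator is $\int w(\Gamma)\Xi(\Gamma)\,d\Gamma$, where $\Gamma$ is the component containing the two sources.

By Lemma 2.2 and dominated convergence, the limit exists, and $G(x,t)$ is the integral of $W(D)$ over the slab diagrams ending at $(x,t)$. This formula is translation invariant. Self-adjointness therefore gives $G(-x,t)=\overline{G(x,t)}$, so $\hat G$ is real for real $k$.

*Step 2: Decomposition in time.* Call $s\in(0,t)$ *regular* if it is not the time of an event, lies in the span of no $\gamma_i$, and $\Gamma$ has exactly one segment at time $s$. This segment is at a vertex $v$.

Cutting this segment at time $s$ gives two slab diagrams, and $W(D)$ is the product of their weights. To check the signs, note that no plaquette is occupied at time $s$. The sum of the $c_P^*$ over the later events of any constituent is therefore a coboundary. By (2.1), its pairing with the earlier $c_P$ of $\Gamma$ equals its pairing with the ray ending at $v$, and its pairing with an earlier trivial polymer vanishes. The factorization of $\varphi$ follows as in Lemma 2.5.

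The times which are not regular form finitely many closed intervals, possibly points. We call the corresponding parts of $D$ *blocks*. Between blocks a single anyon is at rest, with weight $e^{-s}$ for a time $s$.

At almost every time in a block there are at least three segments. Indeed, $\Gamma$ has an odd number of segments, and a polymer has at least two throughout its span. Hence a block of duration $d$ has $\ell\ge3d$.

Let $\Sigma(k,\nu)$ be the integral over blocks of their weight times $e^{\nu d-ik\cdot x}$, where $x$ is the displacement. We apply (2.3), with $\theta=1/2$, to slab diagrams consisting of one block and two end segments of length at most 1. Since $|x_1|+|x_2|\le N$, blocks of size $N$ contribute at most $C(Cm)^N$, where
$$
\operatorname{Re}\nu\le3/2,\qquad m:=\varepsilon\, e^{\max_j|\operatorname{Im}k_j|}.
$$
The blocks of size 1 are the four hops. For $m\le m_0(K,R)$, the integral defining $\Sigma$ therefore has total variation at most $1/10$, and $\Sigma=2h_z(\cos k_1+\cos k_2)+O(m^2)$.

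Summing over the number of blocks gives, for $\operatorname{Re}\nu\le1/2$,
$$
F(\nu):=\int_0^\infty e^{\nu t}\hat G(k,t)\,dt=\frac1{1-\nu-\Sigma(k,\nu)}. \tag{3.1}
$$
By Rouché's theorem, the denominator has exactly one zero $\omega_e(k)$ in $\operatorname{Re}\nu<3/2$. It is simple and holomorphic in $k$, and
$$
|\omega_e-1|\le1/10,\qquad\omega_e(k)=1-2h_z(\cos k_1+\cos k_2)+O(m^2). \tag{3.2}
$$
Since $F(\nu)-(1-\nu)^{-1}=O(|\nu|^{-2})$, we may invert the Laplace transform and shift the contour to $\operatorname{Re}\nu=5/4$. This gives the formula in part (1), with $\varrho=(1+\partial_\nu\Sigma)^{-1}=1+O(m^2)$. For real $k$, the number $\omega_e(k)$ is real because $\hat G$ is.

*Step 3: Comparison with the decomposition in space.* From now on $h:=h_z\ge\varepsilon/2$. We take the momentum $(i\kappa,k)$ with $k$ real, and write $z=e^\kappa$ and $u=hz$. Let $u\in[u_0/2,u_0]$, where $u_0$ is a small constant depending only on $K$ and $R$.

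Then $m=\varepsilon z\le2u_0$, and (3.2) gives $\omega_e=1-u+O(u^2+\varepsilon)$. We choose first $u_0$, then $\theta=u_0/8$, and then $\varepsilon_0$. We may assume that $\omega_e$ lies in the strip
$$
\mathcal S=\{0<\operatorname{Re}\nu<1-\theta\}.
$$
We claim that
$$
\hat a\big(z,\omega_e(i\kappa,k),k\big)=1. \tag{3.3}
$$

The function $F(\nu)$ is the integral of $W(D)z^{x_1}e^{\nu t-ikx_2}$ over slab diagrams. If $x_1\le0$ or if there is no cut, then $z^{x_1}\le\varepsilon^{-N/2}$ by Lemma 2.4. By (2.3), these diagrams contribute a function holomorphic in $\mathcal S$.

By Lemma 2.5, each remaining diagram splits into $D_0,\dots,D_r$ with $r\ge1$. We attach the event in each cut to the part on its left. The parts $D_1,\dots,D_{r-1}$ are pieces. In $D_0$ the initial source is the earliest event, and in $D_r$ the final source is the latest.

Let $n_i$ be the horizontal displacement of $D_i$, let $\mathcal J_i$ be its span, and let $d_i=|\mathcal J_i|$. Each part has size at least $2n_i-1$. For $u_0$ small, (2.3) therefore gives the following bounds.

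- (a) The integral of $|W|z^ne^{d/2}$ over pieces is at most $C\varepsilon z\le1/2$.
- (b) The integral of $|W|z^ne^{(1-\theta)d}$ is finite for each of the three kinds of part.

Conversely, parts of these kinds can be concatenated freely. Let $t\in\mathbb R$ be the resulting time of the final source. We obtain a slab diagram exactly when $\mathcal J_i\subset[0,t]$ for all $i$.

We remove this constraint by inclusion and exclusion. Put $\chi_0^-=\chi_r^+=1$. For $j\ge1$, put $\chi_j^-=-1$ if $j$ is the first index with $\min \mathcal J_j<0$, and $\chi_j^-=0$ otherwise. For $j<r$, put $\chi_j^+=-1$ if $j$ is the last index with $\max \mathcal J_j>t$, and $\chi_j^+=0$ otherwise.

The indicator of the constraint is $\sum_{j,l}\chi_j^-\chi_l^+$. Here $\chi_j^-$ depends only on $D_0,\dots,D_j$, and $\chi_l^+$ only on $D_l,\dots,D_r$. In a nonzero term, $\mathcal J_j$ contains a time $\le0$ and $\mathcal J_l$ contains a time $\ge t$. For $0<\operatorname{Re}\nu<1/2$ all the following rearrangements converge absolutely, by (a) and (b).

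In the terms with $j<l$, the pieces between $D_j$ and $D_l$ are unconstrained. These terms sum to $F_-(1-\hat a)^{-1}F_+$, where $F_-$ collects the initial sequences $D_0,\dots,D_j$ and $F_+$ the final ones. The total time displacement of an initial sequence is at most $d_j$, and that of a final sequence is at most $d_l$. We apply (b) to this one part and (a) to the other pieces. This shows that $F_\pm$ are holomorphic in $\mathcal S$.

If $j=l$, then $t\le d_j$. If $j>l$, then $t\le\sum_{i\le l}d_i$ and $t\le\sum_{i\ge j}d_i$, so $t\le\frac12\sum_id_i$. In both cases
$$
|e^{\nu t}|\le e^{(1-\theta)d_j}\prod_{i\ne j}e^{d_i/2},\qquad\nu\in\mathcal S .
$$
There are at most $(r+1)^2$ pairs $(j,l)$. By (a) and (b), the terms with $j\ge l$ thus sum to a function holomorphic in $\mathcal S$.

We have shown that
$$
F=F_0+\frac{F_-F_+}{1-\hat a(z,\cdot,k)}
$$
for $0<\operatorname{Re}\nu<1/2$, with $F_0,F_\pm$ holomorphic in $\mathcal S$. The identity extends to $\mathcal S$ as an identity of meromorphic functions. By (3.1), its left side has a pole at $\omega_e$. This proves (3.3).

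*Step 4: Analytic continuation.* Since $\hat a$ is even in $\nu$, it is a holomorphic function of $s=\nu^2$ on $\{\nu^2:|\operatorname{Re}\nu|<1-\theta\}$. For $u$ in a fixed complex neighborhood of $[u_0/2,1]$, this domain contains a disc of fixed radius about $1-2u$.

By (2.4), every solution of $\hat a(u/h,\sqrt s,k)=1$ satisfies $s=1-2u+O(\varepsilon)$. Rouché's theorem gives exactly one solution. It is holomorphic in $(u,k)$, and inserting it into (2.4) yields
$$
s(u,k)=1-2u-4h\cos k+O(\varepsilon^2). \tag{3.4}
$$
By uniqueness and Proposition 2.6, it is real for real $u$ and $k$.

By (3.3), $\Omega_e(\kappa,k)=s(he^\kappa,k)$ for $he^\kappa\in[u_0/2,u_0]$. This formula provides the continuation, which is real throughout by analyticity. For $he^\kappa\le u_0$ there is no zero, by (3.2). The remaining assertions follow from (3.4) and Cauchy's estimates. ∎

## 4. Proof of Theorem 1.3

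In this section $\varepsilon$ is fixed and $L\to\infty$. We put $\eta=(C_1\varepsilon)^{2L}$ with $C_1=C_1(K,R)$ large.

*Step 1: The semigroup on the code space.* Let $\Pi_0$ be the projection onto $\ker H_0$, and regard $M(\beta)=\Pi_0e^{-\beta H}\Pi_0$ as a $4\times4$ matrix. Duhamel's expansion gives
$$
M(\beta)=\int w(\gamma)\,Z(c(\gamma))X(c^*(\gamma))\,d\gamma,
$$
where $\gamma$ runs over histories in $(0,\beta)$ without sources. On $\ker H_0$, the operator $S=Z(c)X(c^*)$ depends only on the homology classes of $c$ and $c^*$. We call $S$ the *class* of $\gamma$.

A nontrivial polymer has $N\ge L$. Moreover,
$$
N\ge2L-1\quad\text{unless}\quad S\in\{Z_1,Z_2,X_1,X_2\}. \tag{4.1}
$$
Indeed, if $c$ or $c^*$ winds in both directions, or if they wind in the same direction, then $c\cup c^*$ contains $L$ horizontal and $L$ vertical edges. Up to rotation, the remaining case is that $c$ winds horizontally and $c^*$ vertically. A winding component of $c$ which visits $r$ rows has at least $L$ horizontal and $r-1$ vertical edges. In addition, $c^*$ has a horizontal edge in each of the other $L-r$ rows. This proves (4.1).

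We sort histories by the number of their nontrivial components and apply Lemma 2.2(3) to the union of these components. This gives
$$
M(\beta)=\Xi_\beta\Big(1+\sum_{S\ne1}T_S(\beta)\,S+\mathcal R\Big),\qquad \|\mathcal R\|\le\sum_{r\ge2}\frac1{r!}\big(\beta L^2(C\varepsilon)^L\big)^r .
$$
Here $T_S(\beta)$ is the integral of $W(D)$ over diagrams in $(0,\beta)$ with $\Gamma$ of class $S$.

Let $b_S$ be the integral of $W(D)$ over such diagrams on the whole time axis, modulo translation in time. The translates of $D$ which lie in $(0,\beta)$ have measure $(\beta-d(D))_+$. By Lemma 2.2(2), for $s=1,2$,
$$
T_S(\beta+s)-T_S(\beta)=sb_S+O(L^2e^{-\beta/4}),\qquad \log\frac{\Xi_{\beta+s}}{\Xi_\beta}=-sE_*+O(L^2e^{-\beta/4}).
$$
The number $-E_*$ is defined by the corresponding integral for $\log\Xi$. It depends continuously on the couplings and vanishes with them.

By Lemma 2.3 and rotation invariance, the numbers $\log\Xi_\beta$, $E_*$, $b_e:=b_{Z_1}=b_{Z_2}$ and $b_m:=b_{X_1}=b_{X_2}$ are real. Moreover, $b_m$ is the number $b_e$ of the dual Hamiltonian. By (4.1), all other $b_S$ are $O(\eta)$.

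We take $\beta=L^2$ and put $T=b_e(Z_1+Z_2)+b_m(X_1+X_2)$. With $B=\sum_ST_S(\beta)S$, we obtain
$$
M(\beta+s)=\Xi_\beta e^{-sE_*}\big(1+B+sT+O(\eta)\big),\quad s=0,1,2,\qquad\|B\|+\|T\|=O(\eta^{1/2}). \tag{4.2}
$$

*Step 2: The eigenvalues.* The map $\mathcal U=e^{-\beta H/2}\Pi_0M(\beta)^{-1/2}$ is an isometry on $\ker H_0$. For $\mathcal K=e^{-(H-E_*)}$, equation (4.2) gives
$$
\mathcal U^*\mathcal K^s\mathcal U=1+sT+O(\eta),\quad s=1,2,\qquad\text{hence}\qquad\|(\mathcal K-1)\mathcal U\|^2=O(\eta). \tag{4.3}
$$
In particular, $E_*$ is within $1/8$ of the spectrum of $H$.

All these estimates hold uniformly for $H_0-\sigma V$ with $0\le\sigma\le1$. The eigenvalues and $E_*$ are continuous in $\sigma$, and $E_*=E_0$ at $\sigma=0$. By the gap in Theorem B.2, $E_*$ stays within $1/8$ of $[E_0,E_3]$. Thus $E_4-E_*\ge3/8$ and $\|\mathcal K\|\le e^{1/4}$.

Let $\Pi$ be the spectral projection for $E_0,\dots,E_3$. Then (4.3) gives $\|(1-\Pi)\mathcal U\|^2=O(\eta)$, and therefore
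$$
(\Pi\mathcal U)^*(\Pi\mathcal U)=1+O(\eta),\qquad(\Pi\mathcal U)^*\mathcal K(\Pi\mathcal U)=1+T+O(\eta).
$$
The eigenvalues of $\mathcal K$ on the range of $\Pi$ are thus those of $1+T$, up to $O(\eta)$. Taking logarithms proves part (1).

*Step 3: Reduction of $b_e$ to pieces.* We claim that
$$
b_e=L^2\sum_{r\ge2}\frac1r\sum_{n_1+\dots+n_r=L}(a_{n_1}*\dots*a_{n_r})(0,0)+O\big(L^2(C\varepsilon)^{11L/10}\big), \tag{4.4}
$$
where $*$ is convolution on $\mathbb Z\times\mathbb R$.

On both sides, the terms of total size $N\ge11L/10$ can be absorbed in the error. On the left this follows from Lemma 2.2(2). On the right there are at most $4^N$ choices for the lengths and sizes of the pieces. We use Lemma 2.2(1), with the final time fixed in the last factor.

Now let $D$ have class $Z_1$ and $N<11L/10$. It crosses all $L$ walls, so by Lemma 2.4 it has $r>9L/10$ cuts. We split it by Lemma 2.5.

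A part of length $n_i$ and size $N_i$ satisfies $N_i\ge2n_i-1$ and $N_i-n_i\le N-L$. Hence $N_i<L/5+1$. Its constituents are connected through common sites or edges, so it has diameter less than $L/2$. It therefore lifts to a planar piece of the same weight.

The time displacements of the pieces sum to zero. The sum of their vertical displacements is a multiple of $L$. It has modulus less than $L/10$, because $c(\Gamma)$ has at least $L$ horizontal edges, so it is also zero.

Conversely, every such sequence of pieces of total size less than $11L/10$ projects to a diagram of class $Z_1$. We mark one of the $r$ cuts and put its event at time 0, on any of the $L^2$ horizontal edges. This gives the factor $L^2/r$ and proves (4.4).

Since the $a_n$ belong to $L^1\cap L^2$, Fourier inversion turns the main term of (4.4) into
$$
\frac{L^2}{(2\pi)^2}\int_{\mathbb R}\int_{\mathbb T}Q_L(q,k)\,dk\,dq, \tag{4.5}
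$$
where $Q_L$ is the coefficient of $z^L$ in $-\log(1-\hat a)-\hat a$, evaluated at $(\nu,k)=(iq,k)$.

*Step 4: Evaluation of the integral.* We write $h=h_z$. For $0<z_0<4/\varepsilon$, put
$$
\alpha(q,k)=\sum_n|\hat a_n(iq,k)|z_0^n .
$$
By Proposition 2.6, $\alpha$ is bounded in $L^2(\mathbb R\times\mathbb T)$ and $\alpha\le2hz_0/(1+q^2)+O(\varepsilon)$. Wherever $\alpha\le1$, we have
$$
|Q_L|\le z_0^{-L}\sum_{r=2}^L\frac{\alpha^r}r\le L\,z_0^{-L}\alpha^2. \tag{4.6}
$$
If $h<\varepsilon/2$, we take $z_0=2/(3\varepsilon)$. Then $\alpha\le1$ everywhere, and $b_e=O(L^3(3\varepsilon/2)^L)$. This proves part (2) in the inactive case.

Let $h\ge\varepsilon/2$. For $z_0=1/(1.9h)$ we have $\alpha\le1$ when $|q|\ge1/4$, because $32/17<1.9$. By (4.6), this region contributes $O(L^3(1.9h)^L)$ to (4.5).

For $|\nu|<1/2$ and $|\operatorname{Im}k|<1$, equation (2.4) and Rouché's theorem show that $1-\hat a$ has exactly one zero $z=1/\lambda(\nu,k)$ in the disc $|z|\le1/h$. The function $\lambda$ is holomorphic, even in both variables, and
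$$
\lambda=hg(\nu)\big(1+2hg(\nu)\cos k\big)+O(\varepsilon^3).
$$
On the boundary of the disc, and hence inside it, $(1-\hat a)/(1-\lambda z)=1+O(\varepsilon)$. Cauchy's estimate gives
$$
Q_L=\frac{\lambda(iq,k)^L}L+O(h^L),\qquad|q|\le1/4 .
$$
The function $f(q,k)=-\log\lambda(iq,k)$ is real and even in each variable, and
$$
f(q,k)=-\log(2h)+\log(1+q^2)-\frac{4h\cos k}{1+q^2}+O(\varepsilon^2).
$$
The remainder is holomorphic in a fixed complex neighborhood, so its derivatives are also $O(\varepsilon^2)$. Consequently $\partial_q^2f\ge1$ for $|q|\le1/4$, and
$$
f(0,k)-f(0,0)=4h(1-\cos k)+O(\varepsilon^2k^2),\qquad|k|\le\pi .
$$
Thus $f$ has a unique minimum, at the origin, and it is nondegenerate.

For small $\varepsilon$, all the errors collected so far are exponentially smaller than $e^{-Lf(0,0)}=(2h+O(\varepsilon^2))^L$. Laplace's method gives
$$
b_e\sim\frac L{(2\pi)^2}\int_{|q|\le1/4}\int_{\mathbb T}e^{-Lf}\,dk\,dq\sim e^{-Lf(0,0)}\sum_{p\ge0}C_{e,p}L^{-p},\qquad C_{e,0}=\frac1{2\pi\sqrt{\partial_q^2f\,\partial_k^2f}}, \tag{4.7}
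$$
with the derivatives taken at the origin.

*Step 5: Identification of the constants.* By the definition of $\lambda$ and the uniqueness in Step 4 of Section 3, near the origin we have
$$
\Omega_e\big(f(q,k),k\big)=-q^2 .
$$
Hence $f(0,0)=\kappa_e$. Differentiating twice gives
$$
\partial_q^2f=\frac2{|\partial_\kappa\Omega_e|},\qquad\partial_k^2f=\frac{\partial_k^2\Omega_e}{|\partial_\kappa\Omega_e|}.
$$
Inserting this into (4.7) proves (1.3) for $a=e$. Duality gives part (2) for $a=m$.

Finally, $T$ is the sum of the commuting operators $b_eZ_i+b_mX_i$, $i=1,2$, which act on different logical qubits. Its eigenvalues are $-2b,0,0,2b$, where $b=(b_e^2+b_m^2)^{1/2}$. We have $e^{-\kappa_*}=2\varepsilon+O(\varepsilon^2)$. Thus an inactive amplitude is exponentially smaller than $e^{-\kappa_*L}$, and $\eta=O(e^{-3\kappa_*L/2})$ for small $\varepsilon$. Part (3) now follows from parts (1) and (2). ∎

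## Appendix A. Convergence of the expansion

We prove Lemma 2.2. Consider connected histories of size $N$, with at most two sources and with one event placed at a given position at time 0. We claim that
$$
\int e^{-\theta\ell(\gamma)/4}\,d\gamma\le C_\theta^{N+1}. \tag{A.1}
$$
To see this, choose a spanning tree of the graph of segments. It has at most $N+2$ vertices, each of bounded degree. Each new event flips a site of its parent, so it is chosen from a bounded list, as is the direction in time. There are thus at most $C^{N+1}$ choices of discrete data.

The times are parametrized, with Jacobian 1, by the lengths of the segments of the tree. Each integration gives at most $4/\theta$. If the time of the final source is fixed, one length on the path between the sources is determined by the others, and we bound its exponential factor by 1. So (A.1) holds in this case too.

Put $\alpha(\gamma)=\theta(1+N(\gamma)+\ell(\gamma))/2$, and equip the trivial polymers with the measure
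$$
d\mu_\rho=\rho^{N(\gamma)}e^{-\theta\ell(\gamma)}\,d\gamma .
$$
A history $\Gamma$ with at most two sources has at most $C(1+N(\Gamma))$ events and segments. The translates of $\gamma$ whose box meets $\Gamma$ therefore have measure at most
$$
C\,(1+N(\Gamma)+\ell(\Gamma))\,N(\gamma)^2\,(1+\ell(\gamma)).
$$
For the purpose of an upper bound, set $\zeta(\Gamma,\gamma)=0$ on inadmissible pairs. Lemma 2.1 and (A.1) give, for $\rho=\rho(\theta,K,R)$ small,
$$
\int|\zeta(\Gamma,\gamma)|e^{\alpha(\gamma)}\,d\mu_\rho(\gamma)\le(1+N(\Gamma)+\ell(\Gamma))\sum_{N\ge1}N^2(C_\theta\rho)^N\le\alpha(\Gamma). \tag{A.2}
$$

We apply Theorem B.1 in bounded regions, adjoining $\Gamma$ as a point of measure zero if it is not a trivial polymer. Monotone convergence yields
$$
\sum_{k\ge0}\frac1{k!}\int|\varphi(\Gamma,\gamma_1,\dots,\gamma_k)|\,d\mu_\rho^{\otimes k}\le e^{\alpha(\Gamma)} .
$$
We multiply by $\rho^{N(\Gamma)}e^{-\theta\ell(\Gamma)}$ and integrate over $\Gamma$, using (A.1). For $\rho$ small, the result is at most $C_\theta$ in the plane and $C_\theta L^2$ on the torus. Since
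$$
|w|\,e^{(1-\theta)\ell}\le(K\varepsilon/\rho)^N\rho^Ne^{-\theta\ell},
$$
parts (1) and (2) follow.

For $\theta=1$ and $K\varepsilon\le\rho$, inequality (A.2) also holds for the total variation of $w(\gamma)\,d\gamma$. Theorem B.1 then gives part (3). ∎

## Appendix B. Former results

**Theorem B.1** ([17, Theorems 1 and 2]). *Let $\mu$ be a finite complex measure, and let $\zeta$ be symmetric and measurable with $|1+\zeta|\le1$. Suppose that $\alpha\ge0$ satisfies $\int e^\alpha\,d|\mu|<\infty$ and*
$$
\int|\zeta(x,y)|e^{\alpha(y)}\,d|\mu|(y)\le\alpha(x)\qquad\text{for all }x .
$$
*Define $\Xi$, $\Xi(x)$ and $\varphi$ as in Section 2, with $\mu$ in place of $w\,d\gamma$. Then, with absolute convergence,*
$$
\Xi=\exp\sum_{k\ge1}\frac1{k!}\int\varphi\,d\mu^{\otimes k},\qquad\frac{\Xi(x)}\Xi=\sum_{k\ge0}\frac1{k!}\int\varphi(x,\cdot)\,d\mu^{\otimes k},
$$
*and*
$$
\sum_{k\ge0}\frac1{k!}\int|\varphi(x,\cdot)|\,d|\mu|^{\otimes k}\le e^{\alpha(x)} .
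$$

**Theorem B.2** (a special case of [3, Theorem 1]; see also [2]). *For each $R$ there are $\varepsilon_1>0$ and $L_1$ with the following property. If $V$ has range $R$, all its couplings are at most $\varepsilon_1$ in modulus, and $L\ge L_1$, then $E_3-E_0\le1/8$ and $E_4-E_3\ge1/2$.*
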